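# Truthful Mechanisms Beyond Greedy for Single-Minded Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract**

Consider a combinatorial auction in which every agent wants a single bundle of at most $k$ items, and both the bundle and its value are private. Serving the agents greedily by value gives a truthful $k$-approximation. Local search has long been known to do better by a constant factor, but it is not monotone. To our knowledge, no efficient truthful mechanism for this setting was known to achieve a ratio of $ck$ for any constant $c<1$.

We present a universally truthful mechanism with approximation ratio $k/2+O(\sqrt{k\log k})$ that runs in polynomial time for every fixed $k$. With a different choice of parameters, it beats the greedy ratio for every $k\ge 4$. When $k$ is part of the input, it achieves $(1/2+\delta)k+O(1/\delta^2)$ in polynomial time for every fixed $\delta>0$. The results extend to an arbitrary matroid constraint on the items sold, and hence to multi-unit auctions and intersections of $k$ matroids. The mechanism turns a random set of agents into placeholders, which never win and are the only agents that local search may remove.

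## 1 Introduction

A recurring difficulty in algorithmic mechanism design is that the best approximation algorithms for a problem need not be compatible with truthful bidding. The VCG mechanism requires an optimal allocation, which is usually NP-hard to find. One therefore looks for approximation algorithms with enough structure to support payments.

For single-minded agents, Lehmann, O'Callaghan and Shoham [15] showed that monotonicity suffices: a winner must keep winning if it offers more or asks for less. They also showed that greedy algorithms are monotone. If each bundle has at most $k$ items, the underlying problem is weighted $k$-set packing, and the greedy algorithm that ranks the agents by value has ratio $k$.

Without incentives, this ratio was lowered to $(k+1)/2+\epsilon$ by local search more than twenty-five years ago [2]. However, local search revokes earlier decisions. A stronger bid may bring an agent into the solution sooner, only for the agent to be removed later. This raises the question of whether an efficient truthful mechanism can improve on greedy by a constant factor.

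### 1.1 Our results

We answer this question affirmatively. Our mechanisms are *universally truthful*: truthful bidding is a dominant strategy for every outcome of the random choices. The approximation ratio refers to expected welfare.

Before looking at the bids, the mechanism marks some agents at random as *placeholders*. A placeholder competes for items like any other agent, but it can never win. It holds its bundle until a prescribed number of other agents can replace it together. All other admissions are final, which makes the algorithm monotone.

Most improving exchanges are thus forbidden, and the final solution may be far from locally optimal. We show that the few permitted exchanges admit enough agents, in expectation, to pay for all the forbidden ones.

**Bundles of fixed size.** For every fixed $k$, we obtain a polynomial-time universally truthful mechanism with ratio $k/2+O(\sqrt{k\log k})$ for agents whose bundles and values are both private. For every $k\ge4$, we obtain a ratio strictly smaller than $k$.

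**Bundles of unbounded size.** For every fixed $\delta>0$, we obtain the ratio $(1/2+\delta)k+O(1/\delta^2)$ with a running time whose exponent does not depend on $k$.

**Matroid constraints.** Both results hold when the items sold must be independent in a matroid given by an oracle. In particular, they hold for multi-unit auctions and for single-parameter agents constrained by $k$ matroids.

We do not obtain a deterministic mechanism, and we do not match the leading constants below $1/2$ that are known without incentives. Section 4 discusses these limitations.

### 1.2 Related work

Mu'alem and Nisan [16] and Briest, Krysta and Vöcking [3] developed general tools for constructing monotone algorithms. Babaioff, Lavi and Pavlov [1] gave a conversion from algorithms to mechanisms whose loss is logarithmic in the range of the values. Chekuri and Gamzu [6] introduced loser-independence, and showed that iterating monotone loser-independent procedures preserves monotonicity. Our proof of Theorem 2.5 uses their argument.

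Under the weaker requirement of truthfulness in expectation, the method of Lavi and Swamy [12] and the rounding of Chan and Lau [4] give the ratio $k-1+1/k$. This equals the integrality gap of the standard relaxation for infinitely many $k$. Excluding random agents so that their bids can be used freely is a familiar device from random sampling auctions [9, 7]. There the excluded bids determine prices, whereas here they reserve items during the run.

On the algorithmic side, Hurkens and Schrijver [11] obtained $k/2+\epsilon$ for unweighted set packing. Lee, Sviridenko and Vondrák [14] extended this bound to matroid $k$-parity. For weighted set packing, Chandra and Halldórsson [5] improved the greedy solution by exchanges centered at a single set, Berman [2] obtained $(k+1)/2+\epsilon$, and Neuwohner [17] went below the leading constant $1/2$. Taziki and Zenklusen [20] obtained about $0.4226k+O(\log k)$ by rounding a linear program over such exchanges.

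For weighted matroid $k$-parity, Singer and Thiery [18] and Feldman and Ward [8] combined a greedy order with local search. Singer and Thiery [19] then reached $k/2+o(k)$ by ordered local search, which is the non-strategic result closest to ours. The problem is hard to approximate within a factor linear in $k$ [13]. A recent preprint raises the hardness to $(1-\epsilon)k/4$ for large $k$ [21]; see also [22].

## 2 The General Setting

An instance consists of a matroid $M$ on a set $E$ of items, a public integer $k\ge2$, and a set $N$ of $n$ agents. The matroid is accessed through an independence oracle. Agent $i$ has a nonempty bundle $S_i\subseteq E$ with $|S_i|\le k$, and a value $v_i\ge0$.

A set of agents is a *packing* if their bundles are pairwise disjoint and their union is independent in $M$. Every subset of a packing is a packing. The goal is to find a packing of maximum total value. An ordinary combinatorial auction is the case in which every set of items is independent.

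### 2.1 Preliminaries

The pair $(S_i,v_i)$ is private. Agent $i$ gains $v_i$ if it receives a superset of $S_i$, and gains nothing otherwise. Its utility is its gain minus its payment. It may report any nonempty bundle of size at most $k$ and any nonnegative value. In our mechanisms, winners receive exactly their reported bundles, and losers receive nothing.

**Definition 2.1.** A deterministic algorithm is *monotone* if the following holds for every agent and all fixed bids of the others. If the agent wins with the bid $(S,v)$, then it wins with every bid $(S',v')$ such that $S'\subseteq S$ and $v'\ge v$.

**Theorem 2.2.** ([15]) *A monotone algorithm gives a truthful and individually rational mechanism when losers pay nothing and each winner pays the infimum of the values with which it would win its reported bundle.*

Our algorithm maintains a *state* $(P,H)$. Here $H$ is the set of agents admitted so far, and $P\subseteq H$ is the current packing. A *move* in this state is a pair $(R,X)$ with $R\subseteq P$ and $X\subseteq N\setminus H$, such that $(P\setminus R)\cup X$ is a packing, and which has one of two forms:

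- an *insertion*, in which $R=\emptyset$ and $|X|=1$;
- an *exchange*, in which $|R|=1$ and $2\le |X|\le k$.

Performing the move *removes* $R$ and *admits* $X$, giving the state $((P\setminus R)\cup X,\;H\cup X)$. In particular, no agent is admitted twice.

The *size* of a move is $|X|$, and its *level* is $\min_{i\in X}v_i$. We order moves by decreasing level, and moves of equal level by increasing size. Remaining ties are broken by a fixed order on the pairs $(R,X)$ that depends only on the names of the agents.

### 2.2 A motivating example

Start from $(\emptyset,\emptyset)$ and repeatedly perform the first insertion. This is the greedy algorithm. The obvious way to improve it is to allow exchanges as well.

**Theorem 2.3.** *The algorithm that performs the first move until none remains, and then declares $P$ the set of winners, is not monotone.*

**Proof.** Consider the following combinatorial auction with $k=3$.

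| Agent | $a$ | $b$ | $c$ | $d$ | $e$ | $f$ | $g$ |
|---|---|---|---|---|---|---|---|
| Bundle | $\{1,2,3\}$ | $\{3,6\}$ | $\{6,7,8\}$ | $\{1,4,5\}$ | $\{2\}$ | $\{4,7\}$ | $\{5,8\}$ |
| Value | 16 | 15 | 14 | 13 | 12 | 11 | 10 |

The algorithm inserts $a$ and $c$, and then exchanges $a$ for $\{d,e\}$. No move remains, so $d$ wins.

Now let $d$ raise its value to $17$. The algorithm inserts $d$, $b$ and $e$, and then exchanges $d$ for $\{f,g\}$. Hence $d$ loses. ∎

Both exchanges in this example increase the welfare, so allowing only profitable exchanges would not help.

### 2.3 A monotone algorithm

Give every agent $i$ a *label* $\theta_i\in\{2,\dots,k\}\cup\{\infty\}$. Agents with finite labels are the *placeholders*. Every insertion is *permitted*. An exchange $(\{c\},X)$ is permitted if and only if $|X|=\theta_c$.

---
**Algorithm 1** PlaceholderGreedy

**Input:** The bids, and a distribution $\mathcal D$ on $\{2,\dots,k\}\cup\{\infty\}$ that does not depend on them
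**Output:** A set $W$ of winners

1. draw the labels $\theta_i$, $i\in N$, independently from $\mathcal D$
2. $P\leftarrow\emptyset$, $H\leftarrow\emptyset$
3. **while** there is a permitted move **do**
4. &emsp;let $(R,X)$ be the first permitted move
5. &emsp;$P\leftarrow(P\setminus R)\cup X$, $H\leftarrow H\cup X$
6. **end while**
7. **return** $W=\{i\in H:\theta_i=\infty\}$

---

There are at most $n$ iterations, since $H$ grows in each of them. An agent with label $\infty$ is never removed. Thus $W\subseteq P$, and $W$ is a packing.

We first show that each iteration is monotone and loser-independent, in the terminology of [6], with respect to the agents that have not yet been admitted.

**Lemma 2.4.** *Fix the labels, a state $(P,H)$, an agent $i\notin H$, and the bids of the other agents.*

1. *The next iteration has the same outcome for all bids of $i$ under which it does not admit $i$.*
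2. *If it admits $i$ under the bid $(S,v)$, then it does so under every bid $(S',v')$ with $S'\subseteq S$ and $v'\ge v$.*

**Proof.** Since $i\notin H$, the permitted moves that do not admit $i$, and their order, do not depend on the bid of $i$. Let $Z$ be the first of them. If there is none, let $Z$ stand for termination, and place it after all moves. The iteration admits $i$ exactly when some permitted move admitting $i$ precedes $Z$. Otherwise its outcome is $Z$. This proves the first claim.

Suppose a permitted move $(R,X)$ with $i\in X$ precedes $Z$ under the bid $(S,v)$. Under $(S',v')$ it is still a permitted move, because shrinking a bundle preserves disjointness and independence. Its level has not decreased, and its tie-breaking data are unchanged. Hence it still precedes $Z$. ∎

**Theorem 2.5.** *Algorithm PlaceholderGreedy is monotone for every choice of labels, and hence gives a universally truthful mechanism. If all finite labels are at most $t$, the allocation and payments can be computed in time $n^{O(t)}$ times a polynomial in the input size.*

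**Proof.** Fix the labels, and suppose that $i$ wins with the bid $(S,v)$. Then $\theta_i=\infty$, and $i$ is admitted in some iteration $j$.

Consider the run in which $i$ bids $(S',v')$, where $S'\subseteq S$ and $v'\ge v$. Suppose that $i$ is not admitted before iteration $j$. By the first part of Lemma 2.4, the first $j-1$ iterations of the two runs coincide. By the second part, $i$ is admitted in iteration $j$. Thus $i$ is admitted in any case, and it wins because $\theta_i=\infty$. Truthfulness follows from Theorem 2.2, with payments computed under the same labels.

Each iteration examines $O(n^{t+1})$ pairs $(R,X)$. The algorithm uses values only through comparisons. Therefore, as a function of $v_i$, its output is constant on each open interval determined by $0$ and the values of the other agents. Testing these points and one point in each interval gives the payment of $i$ after $O(n)$ further runs. ∎

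### 2.4 The approximation ratio

For a label $\theta$ drawn from $\mathcal D$ and $s\in\{1,\dots,k\}$, write
$$
p_s=\Pr[\theta>s],\qquad g_s=\sum_{t=2}^{s}t\cdot\Pr[\theta=t].
$$
Thus $p_1=1$, $g_1=0$, and $p_k=\Pr[\theta=\infty]$. We assume that $p_k>0$. For a parameter $\lambda\ge0$, define
$$
\varphi(s)=(k+s)\,p_s-\lambda g_s,\qquad
\Phi=\max_{1\le s\le k}\varphi(s),\qquad
\rho=\frac{\Phi+\lambda}{2p_k}. \tag{1}
$$

We will show that the approximation ratio is at most $\rho$. We begin by counting winners, and deal with their values afterwards.

From now on, $(P,H)$ denotes the final state. For $c\in P$, let $d(c)$ be the largest size of an exchange, permitted or not, that removes $c$ in this state. Set $d(c)=1$ if there is no such exchange. The following is a form of the standard counting bound for local search [11, 14].

**Lemma 2.6.** *Every packing $O$ satisfies*
$$
2\,|O\setminus H|\le\sum_{c\in P\setminus O}\bigl(k+d(c)\bigr).
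$$

**Proof.** We treat combinatorial auctions here, and general matroids in Appendix A.

No insertion is available in the final state. Hence every agent of $O\setminus H$ shares an item with some agent of $P$, which must belong to $P\setminus O$.

Let $B_c$ consist of the agents of $O\setminus H$ that share items with $c$ and with no other agent of $P$. Then $|B_c|\le k$, and $(P\setminus\{c\})\cup B_c$ is a packing. It follows that $|B_c|\le d(c)$.

Each agent in some $B_c$ uses at least one of the items held by $P\setminus O$. Every other agent of $O\setminus H$ uses at least two. The bundles in $O$ are disjoint, so
$$
2\,|O\setminus H|-\sum_{c\in P\setminus O}|B_c|\le k\,|P\setminus O|.
$$
The claim follows. ∎

An agent with label $\infty$ may well have $d(c)=k$, in which case Lemma 2.6 is no better than the greedy bound. The next lemma shows that a large value of $d(c)$ implies that $c$ would have been replaced by many agents under other labels.

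**Lemma 2.7.** *Fix an agent $c$ and the labels of all other agents. Whether $c\in H$ does not depend on $\theta_c$. If $c\in H$, there is a number $\sigma\in\{1,\dots,k\}$, also independent of $\theta_c$, such that:*

1. *if $\theta_c\le\sigma$, then $c$ is removed by an exchange that admits $\theta_c$ agents;*
2. *if $\theta_c>\sigma$, then $c\in P$ and $d(c)\le\sigma$.*

**Proof.** The label of $c$ has no effect before $c$ is admitted, which proves the first assertion.

Suppose that $c$ is admitted, and call the run with $\theta_c=\infty$ the *reference run*. Say that a size $s\in\{2,\dots,k\}$ is *offered* if, in some state of the reference run, an exchange of size $s$ removing $c$ precedes the move performed in that state. In the final state, where no move is performed, every exchange removing $c$ counts.

Suppose that $s\ge3$ is offered by $(\{c\},X)$. Deleting one agent from $X$ gives an exchange of size $s-1$ whose level is no smaller. This exchange comes earlier in the order, so $s-1$ is offered as well. Hence the offered sizes are $2,\dots,\sigma$ for some $\sigma$, where $\sigma=1$ if no size is offered.

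Now give $c$ a finite label $t$. In each state of the reference run, the only additional permitted moves are the exchanges of size $t$ that remove $c$.

- *Case I: $t\le\sigma$.* The new run follows the reference run up to the first state in which $t$ is offered. There it performs an exchange of size $t$ that removes $c$.
- *Case II: $t>\sigma$.* None of the additional moves is ever chosen, so the new run equals the reference run.

Finally, $c\in P$ at the end of the reference run. The size of every exchange removing $c$ in that state is offered, so $d(c)\le\sigma$. This proves the second claim, both for finite labels and for $\theta_c=\infty$. ∎

**Lemma 2.8.** *Every fixed packing $O$ satisfies $|O|\le\rho\cdot\mathbb E|W|$.*

**Proof.** For each agent $c$, let $x_c$ be the size of the exchange that removes $c$, or $0$ if $c$ is never removed. Let
$$
y_c=\begin{cases}
2 & \text{if } c\in H\cap O,\\
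k+d(c) & \text{if } c\in P\setminus O,\\
0 & \text{otherwise.}
\end{cases}
$$
Lemma 2.6 gives $2|O|\le\sum_c y_c$. Since no agent is admitted twice, $\sum_c x_c\le|H|$. Therefore, for every choice of labels,
$$
2|O|\le\sum_{c\in N}(y_c-\lambda x_c)+\lambda|H|. \tag{2}
$$

Fix $c$, and condition on the labels of the other agents. By Lemma 2.7, this determines whether $c\in H$. There are three cases.

- If $c\notin H$, then $y_c-\lambda x_c=0$.
- If $c\in H\cap O$, then $y_c-\lambda x_c\le2\le k+1=\varphi(1)\le\Phi$.
- If $c\in H\setminus O$, take $\sigma$ from Lemma 2.7. When $\theta_c\le\sigma$, we have $y_c=0$ and $x_c=\theta_c$. When $\theta_c>\sigma$, we have $y_c\le k+\sigma$ and $x_c=0$. The conditional expectation of $y_c-\lambda x_c$ is therefore at most $(k+\sigma)p_\sigma-\lambda g_\sigma\le\Phi$.

Thus $\mathbb E[y_c-\lambda x_c]\le\Phi\cdot\Pr[c\in H]$. Taking expectations in (2) gives
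$$
2|O|\le(\Phi+\lambda)\,\mathbb E|H|.
$$

The event $c\in H$ is independent of $\theta_c$, so $\mathbb E|W|=p_k\,\mathbb E|H|$. The lemma follows. ∎

We can now bound the welfare.

**Theorem 2.9.** *For every $\lambda\ge0$, algorithm PlaceholderGreedy has approximation ratio at most $\rho$, as defined in (1).*

**Proof.** For $\tau>0$, let $N_\tau=\{i:v_i\ge\tau\}$. Let $W_\tau$ be the output of the algorithm on the instance restricted to $N_\tau$, with the same labels and tie-breaking order.

In any state with $H\subseteq N_\tau$, the moves of the restricted instance are exactly the moves of level at least $\tau$. These precede all other moves. Hence the restricted run is a prefix of the full run, and $W_\tau\subseteq W\cap N_\tau$.

Let $O$ be an optimal packing. Applying Lemma 2.8 to the restricted instance and the packing $O\cap N_\tau$, we obtain
$$
\sum_{i\in O}v_i=\int_0^\infty|O\cap N_\tau|\,d\tau
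\le\rho\int_0^\infty\mathbb E|W\cap N_\tau|\,d\tau
=\rho\cdot\mathbb E\Big[\sum_{i\in W}v_i\Big].
$$
∎

## 3 The Choice of Labels

It remains to choose $\mathcal D$. If all labels are $\infty$ and $\lambda=0$, then (1) gives $\rho=k$, the guarantee of the greedy algorithm. We describe two distributions that do better.

### 3.1 Bundles of fixed size

When $k$ is constant, we can afford exchanges of every size. We choose $\mathcal D$ so that $\varphi$ is constant.

**Theorem 3.1.** *For every fixed $k\ge2$ and rational $\lambda\ge0$, there is a polynomial-time universally truthful mechanism with approximation ratio at most*
$$
\rho_k(\lambda)=\frac{k+1+\lambda}{2}\prod_{s=2}^{k}\frac{k+(\lambda+1)s}{k+(\lambda+1)s-1}.
$$

**Proof.** Starting from $p_1=1$, define
$$
q_s=\frac{p_{s-1}}{k+(\lambda+1)s},\qquad p_s=p_{s-1}-q_s\qquad(s=2,\dots,k).
$$
Let $\mathcal D$ give probability $q_s$ to the label $s$, and probability $p_k$ to the label $\infty$. For $s\ge2$,
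$$
\varphi(s)-\varphi(s-1)=p_{s-1}-(k+s)q_s-\lambda s\,q_s=0.
$$
Hence $\Phi=\varphi(1)=k+1$. Moreover, $1/p_k$ equals the product in the statement. The claim follows from Theorems 2.5 and 2.9. ∎

**Corollary 3.2.** *For every fixed $k$, there is a polynomial-time universally truthful mechanism with approximation ratio $k/2+O(\sqrt{k\log k})$.*

**Proof.** For $\lambda>0$, the logarithm of the product in $\rho_k(\lambda)$ is at most
$$
\sum_{s=2}^{k}\frac1{k+\lambda s}\le\int_0^k\frac{dx}{k+\lambda x}=\frac{\ln(1+\lambda)}{\lambda}.
$$
Take $\lambda=\lceil\sqrt{k\ln k}\,\rceil$. The product is then $1+O(\sqrt{(\log k)/k})$, and the factor in front of it is $k/2+O(\sqrt{k\log k})$. ∎

**Corollary 3.3.** *For every fixed $k\ge4$, there is a polynomial-time universally truthful mechanism with approximation ratio strictly smaller than $k$.*

**Proof.** At $\lambda=0$ the product telescopes, giving $\rho_k(0)=k$. The derivative of $\ln\rho_k(\lambda)$ at $0$ is
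$$
\frac1{k+1}-\sum_{s=2}^{k}\frac{s}{(k+s)(k+s-1)}.
$$

For $k=4,5,6$, the sum equals $0.209\ldots$, $0.212\ldots$ and $0.212\ldots$, respectively. Each of these exceeds $1/5$. For $k\ge7$, the sum is at least
$$
\frac{(k+2)(k-1)}{4k(2k-1)}>\frac18\ge\frac1{k+1}.
$$
The derivative is negative in all these cases, so $\rho_k(\lambda)<k$ for a sufficiently small rational $\lambda>0$. ∎

### 3.2 Bundles of unbounded size

When $k$ is part of the input, we use a single finite label of constant size.

**Theorem 3.4.** *For every fixed $\delta\in(0,1]$, there is a universally truthful mechanism with approximation ratio $(1/2+\delta)k+O(1/\delta^2)$ for all $k$. Its running time is $n^{O(1/\delta^2)}$ times a polynomial in the input size.*

**Proof.** Let $r=\lceil1/\delta\rceil+1$. If $k<r^2$, the greedy mechanism already satisfies the bound.

Otherwise, let the label be $r^2$ with probability $1/r$, and $\infty$ with the remaining probability. Set $\lambda=k/r$.

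For $s<r^2$, we have $\varphi(s)=k+s$. For $s\ge r^2$, we have $g_s=r$, and so $\varphi(s)\le2k-\lambda r=k$. Consequently,
$$
\rho\le\frac{k+r^2+k/r}{2(1-1/r)}\le\Big(\frac12+\frac1{r-1}\Big)k+r^2\le\Big(\frac12+\delta\Big)k+r^2.
$$
Theorems 2.5 and 2.9 complete the proof. ∎

## 4 Additional Applications and Limitations

Suitable choices of the matroid give mechanisms for other settings.

**Multi-unit auctions.** Suppose that each good $g$ has supply $b_g$. Each agent has a private value and a private demand vector $(a_g)$ with $1\le\sum_g a_g\le k$.

Create an item $(i,g,j)$ for every agent $i$, good $g$, and $j\in\{1,\dots,k\}$. Call a set independent if, for each $g$, it contains at most $b_g$ items associated with $g$. This is a partition matroid. Represent the demand of agent $i$ by the bundle $\{(i,g,j):j\le a_g\}$. Packings are exactly the sets of agents that can be served together, and smaller demands correspond to smaller bundles.

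**Intersections of matroids.** Suppose that the agents have private values, and the set of winners must be independent in each of $k$ public matroids on $N$. Let $M$ be the direct sum of these matroids, and let the bundle of an agent consist of its $k$ copies. Packings are then exactly the common independent sets.

**Corollary 4.1.** *The guarantees of Corollaries 3.2 and 3.3 and of Theorem 3.4 hold for multi-unit auctions among single-minded agents that demand at most $k$ units in total. They also hold for single-parameter agents constrained by $k$ matroids.*

**Limitations.** No choice of labels takes our algorithm below $k/2$. To see this, let the items be the ordered pairs $(a,b)$ of distinct elements of $\{1,\dots,k+1\}$. For each $a$, one agent wants $\{(a,b):b\ne a\}$ at value $1+\epsilon$. For each unordered pair $\{a,b\}$, one agent wants $\{(a,b),(b,a)\}$ at value $1$.

The algorithm inserts the $k+1$ agents of the first kind, after which no move exists. Its welfare is at most $(k+1)(1+\epsilon)$, whereas the agents of the second kind form a packing of value $k(k+1)/2$.

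We leave open whether an efficient truthful mechanism for private bundles can achieve a leading constant below $1/2$, and whether a deterministic one can achieve any leading constant below $1$.

## A The Counting Bound for General Matroids

We prove Lemma 2.6 for an arbitrary matroid. The argument follows the exchange lemma of Singer and Thiery [18], in the form proved by Feldman and Ward [8]. It rests on the following theorem.

**Theorem A.1.** ([10]) *Let $U$ and $U'$ be bases of a matroid, and let $U_1,\dots,U_m$ be a partition of $U$. There is a partition $U'_1,\dots,U'_m$ of $U'$ such that $(U\setminus U_j)\cup U'_j$ is a base for every $j$.*

Since all bases have the same size, $|U'_j|\ge|U_j|$ for every $j$. Summing over $j$ shows that $|U'_j|=|U_j|$.

**Proof of Lemma 2.6.** Replace every item by parallel copies, one for each agent, and let each bundle use the copies of its own agent. The bundles are now pairwise disjoint, and a set of agents is a packing exactly when the union of their bundles is independent.

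Let $A=P\setminus O$ and $B=O\setminus H$. Let $U$ and $Y$ be the unions of their respective bundles. Let $M'$ be the matroid obtained by contracting the bundles of $P\cap O$ and then restricting to $U\cup Y$. Since $P$ and $O$ are packings, $U$ and $Y$ are independent in $M'$. They are also disjoint.

Choose a maximal set $Y_0\subseteq Y$ such that $U\cup Y_0$ is independent in $M'$, and put $Z=Y\setminus Y_0$. Every agent of $B$ has an item in $Z$, since otherwise it could be inserted in the final state. In particular, if $A$ is empty then so is $B$, and the claim holds. Assume that $A$ is nonempty.

In $M'/Y_0$, the set $U$ is a base and $Z$ is independent. Hence $|Z|\le|U|\le k|A|$. Extend $Z$ to a base of $M'/Y_0$, and apply Theorem A.1 to the partition $(S_c)_{c\in A}$ of $U$. We obtain disjoint sets $Z_c$, $c\in A$, that cover $Z$, such that $|Z_c|\le k$ and
$$
(U\setminus S_c)\cup Z_c\cup Y_0
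$$
is independent in $M'$.

Let $B_c$ consist of the agents of $B$ that have exactly one item in $Z$, with that item lying in $Z_c$. Then $|B_c|\le k$. The bundles of these agents lie in $Z_c\cup Y_0$, so $(P\setminus\{c\})\cup B_c$ is a packing. Therefore $|B_c|\le d(c)$.

Every agent of $B$ outside the sets $B_c$ has at least two items in $Z$. It follows that
$$
2|B|\le|Z|+\sum_{c\in A}|B_c|\le\sum_{c\in A}\bigl(k+d(c)\bigr).
$$
∎
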